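\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}

\title[The sharp threshold for the Duarte model: a short proof]{A short proof of the sharp threshold\\ for the Duarte model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bollob\'as, Duminil-Copin, Morris and Smith proved that the critical probability of the Duarte model on the $n \times n$ torus is asymptotic to $(\log\log n)^2/(8\log n)$. We give a short, elementary and self-contained proof of their theorem, in which the lower bound is reduced to the recursion for the Catalan numbers. The same proof determines the second term in the expansion of the critical probability.
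\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of the sharp threshold for the Duarte model of bootstrap percolation, a theorem of Bollob\'as, Duminil-Copin, Morris and Smith~\cite{BDMSDuarte}. The original paper is about fifty pages long, and almost all of it is devoted to the lower bound. Here both bounds are proved from scratch in a few pages, with a smaller error term.

Let us first recall the model. The \emph{neighbours} of a site $(x,y)$ of the plane $\Z^2$, or of the torus $\Z_n^2$, are the three sites
\[
(x-1,y), \qquad (x,y-1) \qquad \text{and} \qquad (x,y+1).
\]
In the \emph{Duarte model} $\D$, we start with a set $A$ of \emph{infected} sites, and at each step we infect every site that has at least two infected neighbours. Sites never recover. We write $[A]$ for the set of sites infected after finitely many steps. Equivalently, $[A]$ is the smallest closed set containing $A$, where a set is \emph{closed} if no site outside it has two neighbours inside it. A set $A \subset \Z_n^2$ \emph{percolates} if $[A] = \Z_n^2$.

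Under the measure $\P_p$, the sites belong to $A$ independently, each with probability $p$. The probability of percolation increases with $p$, and we are interested in the \emph{critical probability}
\[
p_c(\Z_n^2,\D) := \inf\big\{ p \in [0,1] \,:\, \P_p( A \text{ percolates} ) \ge 1/2 \big\}.
\]

\begin{theorem}\label{thm:main}
As $n \to \infty$,
\begin{equation}\label{eq:main}
p_c(\Z_n^2,\D) = \bigg( \frac18 + o(1) \bigg) \frac{(\log\log n)^2}{\log n}.
\end{equation}
More precisely, if $n$ is sufficiently large and $\ell := \log\log n - 2\log\log\log n$, then
\begin{equation}\label{eq:precise}
\frac{(\ell-3)^2}{8\log n} \le p_c(\Z_n^2,\D) \le \frac{(\ell+3)^2}{8\log n}.
\end{equation}
\end{theorem}

The asymptotic formula~\eqref{eq:main} is the main theorem of~\cite{BDMSDuarte}. It follows at once from~\eqref{eq:precise}, which appears to be new.

To see where the constant comes from, think of the horizontal coordinate as time. An infected vertical segment of $2k$ sites travels to the right until it reaches a column in which it misses $A$, which takes about $e^{2pk}$ steps. At each step it has a chance of about $p$ of gaining two more sites. The probability that it grows from nothing to length $2h$ is therefore roughly
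\begin{equation}\label{eq:heuristic}
\prod_{k=1}^{h} p\,e^{2pk} \approx p^h e^{ph^2},
\end{equation}
as long as the factors are less than $1$, that is, up to $h = \frac{1}{2p}\log\frac1p$. For this $h$ the product is about $\exp\big( -\frac{1}{4p} (\log \frac1p)^2 \big)$, and equating it with $n^{-2}$ gives~\eqref{eq:main}.

The difficulty in the lower bound is that segments also grow by merging with one another. We deal with this by summing over all possible histories of mergers. Once the rows have been grouped in pairs, the history of a segment of $2h$ sites is described by a binary tree with $h$ vertices, together with a waiting time at each vertex. The sum over each waiting time is a geometric series, and no tree contributes more than the path, which corresponds to~\eqref{eq:heuristic}. There are at most $4^h$ trees, and a factor of $e^{O(h)}$ is too small to affect the threshold.

\subsection{Background and motivation}

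Bootstrap percolation was introduced by Chalupa, Leath and Reich~\cite{CLR}. For the classical two-neighbour model on the square lattice, Aizenman and Lebowitz~\cite{AL} found the order of the critical probability, and Holroyd~\cite{Hol} proved a sharp threshold. Holroyd's proof encodes the growth of an infected region by a coarse-grained tree of mergers, called a hierarchy, and most later sharp lower bounds have followed this approach. Examples are the theorem of Duminil-Copin and van Enter~\cite{DE} on the so-called anisotropic model, and its refinement by Duminil-Copin, van Enter and Hulshof~\cite{DEH}. An exception is the work of Hartarsky and Teixeira~\cite{HT}, who avoided hierarchies for the two-neighbour and Frob\"ose models by comparing them with their local versions.

The model studied here was proposed by Duarte~\cite{Duarte}. Schonmann~\cite{Sch} showed that its critical probability on $\Z^2$ is zero, and Mountford~\cite{Mount} proved that $p_c(\Z_n^2,\D)$ has order $(\log\log n)^2/\log n$. Mountford's theorem was extended to all critical two-dimensional models by Bollob\'as, Duminil-Copin, Morris and Smith~\cite{BDMS}, who then developed their method further to obtain~\eqref{eq:main} in~\cite{BDMSDuarte}. That proof, the only previous one known to us, uses droplets with curved boundaries, delicate estimates for crossing events, and hierarchies on a sequence of scales. None of these is needed below, and neither is any correlation inequality. The problem of finding a sharper threshold for the Duarte model was raised by Hartarsky and Morris~\cite{HM}.

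Our argument does borrow several ideas. The growth mechanism in the upper bound is that of~\cite[Section~2]{BDMSDuarte}, and only its analysis is different. The idea of reading the Duarte model one column at a time is not new: see Mountford~\cite{Mount}, and Mar\^ech\'e, Martinelli and Toninelli~\cite{MMT}. Stopping at the first merger that exceeds the critical size is the classical device of~\cite{AL}, and, as in~\cite[Section~3]{BDMSDuarte}, we keep both of the pieces that merge. Finally, the trees implicit in Definition~\ref{def:assembled} may be viewed as hierarchies in the sense of~\cite{Hol} with no coarse-graining; combinatorially, they are the Cartesian trees of Vuillemin~\cite{Vui}. What we add is the pairing of the rows, and the observation that if mergers are ordered from left to right, then the sum over all histories can be bounded directly.

The upper bound is proved in Section~\ref{sec:upper}. Section~\ref{sec:tools} contains the deterministic part of the lower bound, and Section~\ref{sec:lower} the probabilistic part. We close in Section~\ref{sec:open} with a variant of the model and an open problem.

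Throughout the paper $n$ is large, $p$ is small, logarithms are natural, and
\[
L := \log (1/p).
\]
If $p$ is either of the two bounds in~\eqref{eq:precise}, then $L = \ell + \log 8 + o(1)$, and therefore
\begin{equation}\label{eq:L}
\ell + 2 \le L \le \ell + 2.1.
\end{equation}

\section{The upper bound}\label{sec:upper}

For the upper bound it is enough to create one long infected vertical segment somewhere in the torus. The next proposition bounds the cost of doing so in a given box. Set $m := \lceil p^{-3} \rceil$ and $N := \lceil p^{-5} \rceil$.

\begin{prop}\label{prop:upper}
Let $p > 0$ be sufficiently small, and let $Q := \{1,\dots,N\}^2 \subset \Z^2$. With probability at least
\[
\exp\bigg( - \frac{L^2 + 9}{4p} \bigg),
\]
the set $[A \cap Q]$ contains a vertical segment of $m$ sites.
\end{prop}

\begin{proof}
Let $S(x,k) := \{x\} \times \{1,\dots,2k\}$. If $S(x-1,k)$ is infected and $S(x,k)$ meets $A$, then $S(x,k)$ becomes infected. If in addition $(x,2k+2) \in A$, then so does $S(x,k+1)$. Accordingly, say that column $x$ is \emph{$k$-bad} if $S(x,k)$ misses $A$, and \emph{$k$-good} if $S(x,k)$ meets $A$ and $(x,2k+2) \in A$. These two events have probabilities
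\[
\beta_k := (1-p)^{2k} \qquad \text{and} \qquad \gamma_k := p(1-\beta_k)
\]
respectively.

Suppose that $S(1,1) \subset A$, which has probability $p^2$. We reveal columns $2,3,\dots$ of $\Z^2$ in order, in stages $k = 1,\dots,m$. Stage $k$ continues until it reveals a column that is $k$-good or $k$-bad, and it \emph{succeeds} if that column is $k$-good. If all the stages succeed, and $x$ is the last column revealed, then $S(x,m+1)$ becomes infected.

The stages are independent, and stage $k$ succeeds with probability $\gamma_k/(\beta_k+\gamma_k)$. Since $\beta_k \le e^{-2pk}$, we have
\[
\log \frac{\beta_k + \gamma_k}{\gamma_k} \le \log \frac{1 + \beta_k/p}{1 - \beta_k} \le g(2pk), \qquad \text{where} \quad g(s) := \log \frac{1 + e^{L-s}}{1 - e^{-s}}.
\]
The function $g$ is positive and decreasing. Using $\log(1+e^z) \le \max\{z,0\} + e^{-|z|}$ and $-\int_0^\infty \log(1-e^{-s})\,ds = \pi^2/6 < 2$, we obtain
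\[
\sum_{k=1}^m g(2pk) \le \frac{1}{2p} \int_0^\infty g(s) \, ds \le \frac{1}{2p} \bigg( \frac{L^2}{2} + 4 \bigg).
\]
So all the stages succeed with probability at least $\exp\big( -(L^2+8)/(4p) \big)$.

The number of columns revealed in stage $k$ is independent of whether the stage succeeds, and is geometric with mean $1/(\beta_k+\gamma_k) \le 1/p$. Conditionally on the success of all the stages, Markov's inequality shows that with probability at least $1/2$ they use at most $2m/p < N$ columns in total. In that case only sites of $A \cap Q$ were needed. The proposition follows, since $p^2/2 \ge e^{-1/(4p)}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $p = (\ell+3)^2/(8\log n)$. By~\eqref{eq:L},
\[
2 \log n = \frac{(\ell+3)^2}{4p} \ge \frac{(L+0.9)^2}{4p} \ge \frac{L^2 + L + 9}{4p}.
\]
The torus contains at least $n^2/(4N^2)$ disjoint copies of $Q$. The event of Proposition~\ref{prop:upper} occurs in these copies independently, and the expected number in which it occurs is at least $e^{L/(4p)}/(4N^2)$, which tends to infinity. Hence, with high probability, $[A]$ contains a vertical segment of $m$ sites.

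With high probability, too, every horizontal or vertical segment of $m$ sites meets $A$, because $2n^2(1-p)^m \le 2n^2 e^{-1/p^2} \to 0$. When both events hold, the infected segment travels all the way round the torus, so some row is completely infected. The row above it contains a site of $A$, from which infection spreads rightwards until that row is full as well. Repeating this, we see that $A$ percolates.
\end{proof}

\section{Cells, runs, and assembled intervals}\label{sec:tools}

\subsection{Cells and the assembly of intervals}

We now turn to the lower bound. In this section and the next we fix
\[
p := \frac{(\ell-3)^2}{8 \log n}, \qquad H := \bigg\lfloor \frac{L}{2p} \bigg\rfloor \qquad \text{and} \qquad W := \big\lfloor \sqrt{n} \big\rfloor.
\]
Here $H$ is the critical height, measured in pairs of rows. The only role of $W$ is to stop our events from wrapping round the torus.

We work in the plane, with the periodic lift $\tilde{A} \subset \Z^2$ of $A \subset \Z_n^2$, and we call a set of sites \emph{occupied} if it meets $\tilde{A}$. An \emph{interval} is a finite, possibly empty, set of consecutive integers. Removing an element $y$ from an interval $I$ leaves two intervals, $I_{<y}$ and $I_{>y}$. For $x,y \in \Z$, put
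\[
c(x,y) := \big\{ (x,2y), (x,2y+1) \big\} \qquad \text{and} \qquad c(x,I) := \bigcup_{y \in I} c(x,y).
\]
The sets $c(x,y)$, which partition $\Z^2$, are called \emph{cells}.

The following recursive definition describes a segment that was formed when an occupied cell joined two shorter segments, and that has survived since.

\begin{definition}\label{def:assembled}
The empty interval is \emph{assembled at $x$} for every $x \in \Z$. A non-empty interval $I$ is \emph{assembled at $x$} if there exist $y \in I$ and an integer $0 \le t < W$ such that:
\begin{itemize}
\item[$(a)$] $c(x-t,y)$ is occupied;
\item[$(b)$] $c(z,I)$ is occupied for every integer $z$ with $x - t < z < x$;
\item[$(c)$] $I_{<y}$ and $I_{>y}$ are both assembled at $x - t$.
\end{itemize}
\end{definition}

By induction on $|I|$, the event that $I$ is assembled at $x$ depends only on the sites of the rectangle
\[
R(x,I) := \bigcup_{x - |I|W < z \le x} c(z,I).
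\]
The lower bound rests on two statements about this event. The first, proved in Section~\ref{sec:lower}, says that it is unlikely.

\begin{prop}\label{prop:lower}
If $x \in \Z$ and $I$ is an interval with $|I| \le H$, then
\[
\P_p\big( I \textup{ is assembled at } x \big) \le \big( 17 \sqrt{p} \big)^{|I|}.
\]
\end{prop}

The second says that percolation requires assembled intervals of total length at least $H$. Let $G$ be the event that, for every $x \in \Z$ and every interval $I$ with $|I| \le H$, at least one of the sets $c(x-1,I), \dots, c(x-W,I)$ is unoccupied.

\begin{lemma}\label{lem:pair}
Suppose that $A$ percolates and that $G$ holds. Then there exist $x \in \Z$, an interval $I$ and $y \in I$ such that $I_{<y}$ and $I_{>y}$ are both assembled at $x$, and
\begin{equation}\label{eq:pair}
\max\big\{ |I_{<y}|, |I_{>y}| \big\} \le H \le |I_{<y}| + |I_{>y}|.
\end{equation}
\end{lemma}

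\subsection{Runs and primed intervals}

In this subsection we prove Lemma~\ref{lem:pair}, so let us assume its hypotheses. Since $A$ percolates, we have $[\tilde{A}] = \Z^2$. Each site is infected after finitely many steps, so we may fix a finite set $K \subset \tilde{A}$ such that
\begin{equation}\label{eq:K}
c\big(0,\{0,\dots,H\}\big) \subset [K].
\end{equation}

We shall cover $[K]$ using a simpler process on the cells. A \emph{run} of a finite set of integers is a maximal non-empty interval contained in it. Let
\[
K_x := \big\{ y \in \Z \,:\, c(x,y) \cap K \ne \emptyset \big\}.
\]
Set $B_x := \emptyset$ for all columns $x$ to the left of $K$, and then, working from left to right, let $B_x$ be the union of those runs of $B_{x-1} \cup K_x$ that meet $K_x$.

\begin{lemma}\label{lem:cover}
If $c(x,y)$ meets $[K]$, then $y \in B_x$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the cells $c(x,y)$ with $y \in B_x$. Then $K \subset U$, so it is enough to show that $U$ is closed. Let $v \notin U$ be a site, lying in the cell $c(x,y)$, say. One vertical neighbour of $v$ is in the same cell, and hence is not in $U$. If the other two neighbours were both in $U$, then we would have $y \in B_{x-1}$, and $y' \in B_x$ for some $y' \in \{y-1,y+1\}$. But then $y$ and $y'$ would lie in the same run of $B_{x-1} \cup K_x$, so that $y \in B_x$, contradicting $v \notin U$.
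\end{proof}

Many runs of $B_{x-1}$ may merge in column $x$. The next definition lets us undo such a merger one cell at a time.

\begin{definition}
A non-empty interval $I$ is \emph{primed at $x$} if $I \subset B_{x-1} \cup K_x$, and neither $\min I - 1$ nor $\max I + 1$ belongs to $B_{x-1}$. The empty interval is primed at every $x$.
\end{definition}

\begin{obs}\label{obs:primed}
Let $x \in \Z$ and let $I$ be a non-empty interval.
\begin{itemize}
\item[$(i)$] If $I$ is a run of $B_x$, then $I$ is primed at $x$ and $c(x,I)$ is occupied.
\item[$(ii)$] If $I$ is primed at $x$ and is not a run of $B_{x-1}$, then there exists $y \in I$ such that $c(x,y)$ is occupied, and $I_{<y}$ and $I_{>y}$ are both primed at $x$.
\end{itemize}
\end{obs}

\begin{proof}
A run of $B_x$ is a run of $B_{x-1} \cup K_x$ that meets $K_x$, which gives $(i)$. In $(ii)$ we cannot have $I \subset B_{x-1}$, since $I$ would then be a run of $B_{x-1}$. Take any $y \in I \setminus B_{x-1}$. Then $y \in K_x$, so $c(x,y)$ is occupied, and the intervals $I_{<y}$ and $I_{>y}$ are primed at $x$ because $y \notin B_{x-1}$.
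\end{proof}

\begin{lemma}\label{lem:assembled}
If $I$ is primed at $x$ and $|I| \le H$, then $I$ is assembled at $x$.
\end{lemma}

\begin{proof}
We use induction on $|I|$, the empty interval being trivial. Let $I$ be non-empty, and let $t \ge 0$ be minimal such that $I$ is not a run of $B_{x-t-1}$. Then $I$ is a run of $B_z$ whenever $x - t \le z < x$, so $c(z,I)$ is occupied for these $t$ values of $z$, by Observation~\ref{obs:primed}$(i)$. This gives condition $(b)$ of Definition~\ref{def:assembled}, and, since $G$ holds, it also gives $t < W$.

Moreover, $I$ is primed at $x - t$: by assumption if $t = 0$, and by Observation~\ref{obs:primed}$(i)$ otherwise. Observation~\ref{obs:primed}$(ii)$ therefore provides $y \in I$ such that $(a)$ holds, and such that $I_{<y}$ and $I_{>y}$ are primed at $x - t$. Condition $(c)$ now follows from the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
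By~\eqref{eq:K} and Lemma~\ref{lem:cover}, the set $B_0$ has a run with more than $H$ elements, and this run is primed at $0$. No non-empty interval is primed to the left of $K$. So among the pairs $(x,I)$ such that $I$ is primed at $x$ and $|I| > H$, we may choose one with $x$ minimal and, subject to that, with $|I|$ minimal.

By the minimality of $x$ and Observation~\ref{obs:primed}$(i)$, the interval $I$ is not a run of $B_{x-1}$. Hence, by Observation~\ref{obs:primed}$(ii)$, there exists $y \in I$ such that $I_{<y}$ and $I_{>y}$ are primed at $x$. Together they have $|I| - 1 \ge H$ elements, and each has at most $H$, by the minimality of $|I|$. Both are assembled at $x$, by Lemma~\ref{lem:assembled}.
\end{proof}

\section{The Catalan recursion, and the proof of Theorem~\ref{thm:main}}\label{sec:lower}

It remains to prove Proposition~\ref{prop:lower} and to take a union bound. Let $q := (1-p)^2$ be the probability that a cell is unoccupied, and note that
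\begin{equation}\label{eq:q}
1 - q \le 2p \qquad \text{and} \qquad q^H = e^{-L + O(pL)} = \big( 1 + o(1) \big) p.
\end{equation}
The sites of a rectangle whose sides have length at most $n$ belong to $\tilde{A}$ independently, each with probability $p$. Since $n$ is large, this applies to every rectangle of width at most $HW$ and height at most $4H+2$, and we shall only use independence inside such rectangles.

Recall that the Catalan numbers $C_h = \frac{1}{h+1}\binom{2h}{h} \le 4^h$ satisfy $C_0 = 1$ and $C_h = \sum_{a+b=h-1} C_a C_b$ for $h \ge 1$, the sum being over non-negative integers $a$ and $b$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For $0 \le h \le H$, let $u_h$ be the probability that an interval $I$ with $h$ elements is assembled at $x$. By translation invariance this depends only on $h$, and $u_0 = 1$.

Let $h \ge 1$, and fix $y$ and $t$ in Definition~\ref{def:assembled}. The event in $(a)$ and the two events in $(c)$ depend on three disjoint sets of rows, and only on columns up to $x - t$. The event in $(b)$ depends only on later columns. These four events are therefore independent. The event in $(b)$ has probability $(1-q^h)^{t-1}$ if $t \ge 1$, and probability $1$ if $t = 0$, and the sum of these numbers over all $t \ge 0$ is $1 + q^{-h} \le 2q^{-h}$. Summing over $y$ and $t$, we obtain
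\begin{equation}\label{eq:recursion}
u_h \le 4p \, q^{-h} \sum_{a+b=h-1} u_a u_b.
\end{equation}

We claim that
\begin{equation}\label{eq:catalan}
u_h \le C_h \, (4p)^h \, q^{-\binom{h+1}{2}}
\end{equation}
for every $0 \le h \le H$. This is true for $h = 0$. If $a + b = h - 1$, then
\[
\binom{a+1}{2} + \binom{b+1}{2} = \binom{h}{2} - ab \le \binom{h}{2},
\]
so~\eqref{eq:recursion} and induction give
\[
u_h \le (4p)^h \, q^{-h - \binom{h}{2}} \sum_{a+b=h-1} C_a C_b,
\]
which is~\eqref{eq:catalan}. Finally, $q^{-(H+1)/2} = (1+o(1))p^{-1/2}$ by~\eqref{eq:q}, and so
\[
u_h \le \big( 16 p \, q^{-(H+1)/2} \big)^h \le \big( 17\sqrt{p} \big)^h. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Section~\ref{sec:upper}, we need only show that the probability of percolation tends to zero when $p = (\ell-3)^2/(8\log n)$.

If $G$ fails, then it fails for an interval with exactly $H$ elements. By periodicity there are at most $n^2$ pairs $(x,I)$ to consider, so~\eqref{eq:q} gives
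\[
\P_p(G^c) \le n^2 \big( 1 - q^H \big)^W \le n^2 e^{-pW/2} = o(1).
\]

Similarly, up to periodicity there are at most $n^2(H+1)^2$ triples $(x,I,y)$ satisfying~\eqref{eq:pair}. For each of them, the rectangles $R(x,I_{<y})$ and $R(x,I_{>y})$ are disjoint, and lie together in a rectangle of width $HW$ and height $4H+2$. By independence and Proposition~\ref{prop:lower}, the probability that $I_{<y}$ and $I_{>y}$ are both assembled at $x$ is at most $(17\sqrt{p})^H$. It follows from Lemma~\ref{lem:pair} that
\begin{equation}\label{eq:union}
\P_p( A \text{ percolates} ) \le n^2 (H+1)^2 \big( 17\sqrt{p} \big)^H + o(1).
\end{equation}
Now $H = L/(2p) + O(1)$ and $2\log 17 < 6$, so
\[
(H+1)^2 \big( 17\sqrt{p} \big)^H = \exp\bigg( - \frac{L^2 - 2L\log 17}{4p} + O(L) \bigg) \le \exp\bigg( - \frac{L^2 - 6L}{4p} \bigg).
\]
On the other hand, by~\eqref{eq:L},
\[
2\log n = \frac{(\ell-3)^2}{4p} \le \frac{(L-5)^2}{4p} \le \frac{L^2 - 7L}{4p}.
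\]
The right-hand side of~\eqref{eq:union} is thus at most $e^{-L/(4p)} + o(1) = o(1)$. This proves~\eqref{eq:precise}, and hence the theorem.
\end{proof}

\section{Further discussion and open problems}\label{sec:open}

\subsection{The modified Duarte model}

In the \emph{modified Duarte model}, a site becomes infected when its left neighbour and at least one of its vertical neighbours are infected. Up to a rotation, this is the model of~\cite[Section~7.1]{BDMSDuarte}, for which the constant $1/8$ in~\eqref{eq:main} becomes $1/4$. Lemma~\ref{lem:cover} explains the factor of two. The sets $B_x$ are the columns of a closure in the modified model, played on the cells, and a cell is about twice as likely to be occupied as a site.

Our proof applies to the modified model with the following changes. In the lower bound, take the cells to be single sites, so that $q = 1-p$, and set $H = \lfloor L/p \rfloor$. In the upper bound, gain one row in each stage, so that $\beta_k = (1-p)^k$. In both cases the exponent becomes $(L^2 + O(L))/(2p)$, and so the critical probability is $(\ell + O(1))^2/(4\log n)$.

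\subsection{The third term}

Expanding the squares in~\eqref{eq:precise} gives
\[
p_c(\Z_n^2,\D) = \frac{(\log\log n)^2}{8\log n} - \frac{\log\log n \cdot \log\log\log n}{2 \log n} + O\bigg( \frac{\log\log n}{\log n} \bigg).
\]
The expansion for the anisotropic model has the same form, and there the coefficient of the third term is also known~\cite{DEH}. To find it for the Duarte model, one would have to keep track of the factors of $e^{O(h)}$ that we discarded, for instance in pairing the rows and in passing from~\eqref{eq:recursion} to~\eqref{eq:catalan}.

\begin{problem}
Does $\big( 8 \, p_c(\Z_n^2,\D) \log n \big)^{1/2} - \ell$ converge as $n \to \infty$? If so, what is the limit?
\end{problem}

\end{document}
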